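# A short proof that shortest paths have hereditary discrepancy $\widetilde\Theta(n^{1/4})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodwin, Deng, Gao, Hoppenworth, Upadhyay and Wang proved that unique shortest paths in an undirected $n$-vertex graph have hereditary vertex and edge discrepancy $\widetilde O(n^{1/4})$, and that this is tight even for planar or bipartite graphs. We give a short, self-contained proof of the whole theorem. One greedy argument gives both upper bounds. One explicitly weighted piece of the square grid gives all the lower bounds. The proof also improves the logarithmic factors in the lower bounds.

## 1. Introduction

The *hereditary discrepancy* of a family $\mathcal F$ of subsets of a finite set $X$ is
$$
\operatorname{herdisc}(\mathcal F)=\max_{Y\subseteq X}\ \min_{\chi:Y\to\{\pm1\}}\ \max_{P\in\mathcal F}|\chi(P)|,
\qquad\text{where }\ \chi(P)=\sum_{x\in P\cap Y}\chi(x).
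$$
Deleting sets from $\mathcal F$ cannot increase it.

Our graphs are undirected, with nonnegative edge weights. A graph has *unique shortest paths* if every two vertices are joined by exactly one shortest path. Viewing these paths as vertex sets or as edge sets gives the hereditary discrepancies $\operatorname{herdisc}_v$ and $\operatorname{herdisc}_e$ of the graph.

### Previous results

The point–line bound of Chazelle and Lvov [3] gives graphs with hereditary discrepancy $\Omega(n^{1/6})$. The main theorem of Bodwin et al. [1] shows that the correct exponent is $1/4$, for both vertices and edges. They prove:

- an upper bound $O(n^{1/4}\sqrt{\log n})$, attained by a polynomial-time algorithm;
- a lower bound $\Omega(n^{1/4}/\sqrt{\log n})$, which also holds for bipartite graphs;
- a lower bound $\Omega(n^{1/4}/\log^2 n)$ for planar graphs.

Separately, they deduce an existential bound $\operatorname{herdisc}_v=O(n^{1/4})$ from a theorem of Matoušek [11]. We know of no later simplification of their main theorem. Recent work on private distance estimation [8] still takes its planar hard instance from [1].

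### What is new

We prove the following statement, which contains the main theorem of [1].

**Theorem 1.**

**(a)** *Let $G$ be an $n$-vertex graph with unique shortest paths, and let $Y$ be any set of vertices or any set of edges. A deterministic polynomial-time algorithm finds $\chi:Y\to\{\pm1\}$ with $|\chi(P)|=O(n^{1/4}\sqrt{\log n})$ for every shortest path $P$. In particular, $\operatorname{herdisc}_v$ and $\operatorname{herdisc}_e$ are $O(n^{1/4}\sqrt{\log n})$.*

**(b)** *For every $n\ge16$ there is an $n$-vertex graph with unique shortest paths for which $\operatorname{herdisc}_v$ and $\operatorname{herdisc}_e$ are both $\Omega(n^{1/4}/\sqrt{\log n})$. It is a subgraph of the square grid, and so is both planar and bipartite.*

The proof occupies Sections 2–4 and uses no cited result. It simplifies [1] in three places.

1. **The hard instance.** The proof in [1] imports the randomized hopset construction of Bodwin and Hoppenworth [2]. To obtain a planar graph, it then counts crossings, subdivides and reweights edges, and proves uniqueness of shortest paths again. A further reduction handles edge discrepancy. Our grid replaces all these steps, and a single count covers vertices and edges.
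2. **The discrepancy tool.** The proof in [1] imports Larsen's trace bound [4], which rests on the determinant bound of [9]. We prove the inequality we need directly, by Gram–Schmidt and counting.
3. **The edge upper bound.** The proof in [1] uses a second path cover with a "no repeats" property, three classes of edges, and a recurrence. We replace these with one observation, the second half of Lemma 2.

Theorem 1(b) improves the planar lower bound by a factor of $\log^{3/2}n$. Section 5, which is not needed for Theorem 1, improves the general lower bound to $\Omega((n/\log n)^{1/4})$.

### Sources of ideas

Coloring a greedy path cover alternately, with random signs, is the idea of [1], which adapts the path covers of Kogan and Parter [10].

Our grid paths are consistent digital segments of the kind constructed by Christ, Pálvölgyi and Stojaković [6]. Vassilevska Williams, Xu and Xu [5] used bit reversal to control overlaps of paths in a three-dimensional unweighted digraph, in order to bound shortcut sets. Our grid is their base graph with one coordinate turned into an edge weight, and Lemma 5 is a form of their overlap estimate.

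Lemma 3 is a trace bound in the tradition of [3, 4]. The same expression is known to bound the $\gamma_2$ norm from below (see [7, Section 3.1]). For that lemma, our contribution is the direct proof.

## 2. The upper bound

Subpaths of shortest paths are shortest. By uniqueness, two shortest paths through $u$ and $v$ therefore agree between $u$ and $v$. Hence

$$\text{the intersection of two shortest paths is empty or a subpath of both.}\tag{1}$$

Let $r=\lceil\sqrt n\rceil$. Choose shortest paths $P_1,\dots,P_r$ greedily, so that $P_i$ has as many vertices outside $P_1\cup\dots\cup P_{i-1}$ as possible. Call a vertex or an edge *uncovered* if it belongs to no $P_i$.

**Lemma 2.** *Every shortest path $P$ has at most $r$ uncovered vertices and at most $2r$ uncovered edges.*

*Proof.* If $P$ has $u$ uncovered vertices, then each $P_i$ covered at least $u$ new vertices. So $u\le n/r\le r$.

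Now orient $P$. By (1), the tail of an uncovered edge of $P$ is either an uncovered vertex or the last vertex of one of the $r$ subpaths $P\cap P_i$. ∎

**Proof of Theorem 1(a).** Partition $Y$ into blocks. For $i\le r$, block $B_i$ consists of the elements of $Y$ that belong to $P_i$ and to no earlier $P_j$. Each uncovered element of $Y$ is a block by itself. Color each $B_i$ alternately $+1,-1,\dots$ in its order along $P_i$, and color the uncovered elements $+1$.

Let $P$ be a shortest path. By (1), the elements of $B_i$ on $P$ are consecutive in $B_i$. So every block contributes $0$ or $\pm1$ to the sum along $P$. By Lemma 2, $P$ meets at most $3r$ blocks.

Multiply the colors in each block by an independent uniform random sign, and call the result $\chi$. Then $\chi(P)$ is a sum of at most $3r$ independent signs. There are at most $n^2$ shortest paths, so for $\lambda>0$ the quantity $\Phi=\sum_P\big(e^{\lambda\chi(P)}+e^{-\lambda\chi(P)}\big)$ satisfies
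$$
\mathbb E\,\Phi\le 2n^2(\cosh\lambda)^{3r}\le 2n^2e^{3r\lambda^2/2}.
$$
Fix the signs one at a time, never increasing the conditional expectation of $\Phi$. The final coloring has $\Phi\le 2n^2e^{3r\lambda^2/2}$, and hence
$$
|\chi(P)|\le \frac{\ln(2n^2)}{\lambda}+\frac{3r\lambda}{2}\qquad\text{for every }P.
$$
Taking $\lambda=\Theta(\sqrt{(\log n)/r})$ gives the bound.

Each conditional expectation is a sum of at most $2n^2$ explicit products. If we choose $e^\lambda$ to be a rational number with $O(\log n)$ bits, it can be computed exactly in polynomial time. ∎

## 3. Large sets with small overlaps have large discrepancy

**Lemma 3.** *Let $\mathcal F$ be a family of $m\ge1$ nonempty subsets of an $N$-element set. Put*
$$
S=\sum_{P\in\mathcal F}|P|,\qquad T=\sum_{P\in\mathcal F}\sum_{Q\in\mathcal F}|P\cap Q|^2 .
$$
*Then*
$$
\operatorname{herdisc}(\mathcal F)^2\ \ge\ \frac{S^3}{256\,mNT}.
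$$

*Proof.* Let $A$ be the $m\times N$ incidence matrix. Its columns $a$ satisfy $\sum_a\|a\|^2=S$, and $\|AA^{\mathsf T}\|_F^2=T$. Here $\|\cdot\|$ is the Euclidean norm and $\|\cdot\|_F$ is the Frobenius norm. Put $\rho=\sqrt{S/(2N)}$ and $D=\operatorname{herdisc}(\mathcal F)$.

*Step 1: many columns are far from dependent.* Choose columns $a_1,a_2,\dots,a_k$, each at distance at least $\rho$ from the span of the earlier ones, until no further choice is possible. Let $W$ be the orthogonal projection onto their span. Every column $a$ is within distance $\rho$ of this span, so $\|Wa\|^2\ge\|a\|^2-\rho^2$. Summing over the columns and using Cauchy–Schwarz,
$$
\frac S2\le\sum_a\|Wa\|^2=\operatorname{tr}(WAA^{\mathsf T})\le\|W\|_F\,\|AA^{\mathsf T}\|_F=\sqrt{kT}.
$$
Thus $k\ge S^2/(4T)$.

*Step 2: these columns have few short signed sums.* We estimate
$$
Z=\sum_{x\in\{-1,0,1\}^k}\exp\Big(-\frac4{\rho^2}\,\|x_1a_1+\dots+x_ka_k\|^2\Big)
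$$
in two ways. By the definition of $D$, each of the $2^k$ subsets of $\{1,\dots,k\}$ is the support of some $x$ for which all $m$ coordinates of $\sum_ix_ia_i$ lie in $[-D,D]$. Hence
$$Z\ge 2^k e^{-4mD^2/\rho^2}.$$

On the other hand, in the Gram–Schmidt basis of $a_1,\dots,a_k$ we have
$$
\|x_1a_1+\dots+x_ka_k\|^2=\sum_{i=1}^k(\rho_ix_i+c_i)^2,
$$
where $\rho_i\ge\rho$ is fixed and $c_i$ depends only on $x_{i+1},\dots,x_k$. At most one of the three numbers $c_i-\rho_i,\ c_i,\ c_i+\rho_i$ lies in $(-\rho/2,\rho/2)$. So, whatever the value of $c_i$,
$$
\sum_{x_i\in\{-1,0,1\}}e^{-4(\rho_ix_i+c_i)^2/\rho^2}\le1+\frac2e .
$$
Summing over $x_1$, then $x_2$, and so on gives $Z\le(1+2/e)^k$.

Since $\ln\frac{2}{1+2/e}>\frac18$, the two estimates give $4mD^2/\rho^2\ge k/8$. Therefore
$$
D^2\ge\frac{k\rho^2}{32m}\ge\frac{S^3}{256\,mNT}.\qquad∎
$$

## 4. The grid

Let $L=2^\ell$ with $\ell\ge1$. Let $\sigma$ be the permutation of $\{0,\dots,L-1\}$ that reverses the $\ell$ binary digits. For $L=8$, its values in order are $0,4,2,6,1,5,3,7$.

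The graph $G$ has as vertices the integer points $(t,y)$ with $0\le t\le L$ and $0\le y<2L$. We call $t$ the *column* and $y$ the *height*. Its edges are:

- the *flat* edges from $(t,y)$ to $(t+1,y)$, of weight $L^2$;
- the *rising* edges from $(t,y)$ to $(t+1,y+1)$, of weight $L^2+\sigma(t)$.

The map $(t,y)\mapsto(t-y,y)$ embeds $G$ in the square grid. The graph is connected, and it has at most $4L^2$ vertices and at most $4L^2$ edges.

We call the passage from column $t$ to column $t+1$ *step $t$*. For integers $0\le b,s<L$, let $P_{b,s}$ be the path that starts at $(0,b)$, moves right to column $L$, and

$$\text{rises in step }t\text{ exactly when }\sigma(t)<s.$$

It ends at $(L,b+s)$. We call $s$ its *slope*. Distinct paths of the same slope are vertical translates of each other, so they are disjoint.

**Lemma 4.** *$P_{b,s}$ is the unique shortest path between its endpoints.*

*Proof.* Its weight is $L^3+\sum_{j=0}^{s-1}j<L^3+L^2$, so every path with more than $L$ edges is heavier. Any remaining competitor has exactly $L$ edges, always moves right, and rises in exactly $s$ steps. Its weight is $L^3$ plus the sum of $\sigma(t)$ over those steps. This is smallest only when those values of $\sigma$ are $0,\dots,s-1$. ∎

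**Lemma 5.** *If the slopes of two of these paths differ by $\delta\ge1$, then their common vertices lie within fewer than $4L/\delta$ consecutive columns. In particular, the paths share at most $4L/\delta$ vertices and at most $4L/\delta$ edges.*

*Proof.* Let the slopes be $s$ and $s+\delta$. Consider the height of the steeper path minus the height of the other. This difference increases in each step $t$ with $\sigma(t)\in[s,s+\delta)$, and is unchanged in every other step.

Let $q$ be the largest power of two with $2q-1\le\delta$. Then $q>\delta/4$, and $[s,s+\delta)$ contains a set of the form $\{jq,\dots,jq+q-1\}$ with $j$ an integer. This set is specified by fixing the leading $\log_2(L/q)$ binary digits. Its preimage under $\sigma$ is specified by fixing that many trailing digits, so it is a residue class modulo $L/q$.

The difference therefore increases at least once in any $L/q$ consecutive steps. Since it never decreases, its zeros lie within $L/q<4L/\delta$ consecutive columns. ∎

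**Proof of Theorem 1(b).** Let $\mathcal F$ consist of the paths $P_{b,s}$, viewed either as vertex sets or as edge sets. In both cases $L\le|P|\le2L$ for all $P\in\mathcal F$, and the parameters of Lemma 3 satisfy
$$
m=L^2,\qquad N\le4L^2,\qquad S\ge L^3 .
$$

Fix $P\in\mathcal F$. The paths $Q$ of any one slope are disjoint, so their overlaps $|P\cap Q|$ add up to at most $2L$. For each $\delta\geq 1$, at most two slopes differ from that of $P$ by $\delta$. Lemma 5 gives
$$
\sum_{Q\in\mathcal F}|P\cap Q|^2\le 2L\Big(2L+2\sum_{\delta=1}^{L}\frac{4L}{\delta}\Big)=O(L^2\log L).\tag{2}
$$
So $T=O(L^4\log L)$, and Lemma 3 yields
$$
\operatorname{herdisc}(\mathcal F)^2=\Omega\Big(\frac{L^9}{L^2\cdot L^2\cdot L^4\log L}\Big)=\Omega\Big(\frac L{\log L}\Big).
$$
Given $n\ge16$, let $L$ be the largest power of two with $4L^2\le n$. Then $L>\sqrt n/4$, so $\operatorname{herdisc}(\mathcal F)=\Omega(n^{1/4}/\sqrt{\log n})$.

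To reach exactly $n$ vertices, extend the bottom row of $G$ by a pendant path of flat edges. To make *all* shortest paths unique, number the edges $1,2,\dots$ and add $2^{-i}$ to the weight of edge $i$. Distinct edge sets now have weights with distinct fractional parts, so there are no ties. The old weights were integers and the additions total less than $1$, so each $P_{b,s}$ remains shortest by Lemma 4. The shortest paths of the resulting graph therefore include $\mathcal F$. ∎

This completes the proof of Theorem 1.

## 5. A better logarithm without planarity

Discarding most columns removes the logarithmic loss in (2).

**Proposition 6.** *For all large $n$ there is an $n$-vertex bipartite graph with unique shortest paths for which $\operatorname{herdisc}_v$ and $\operatorname{herdisc}_e$ are both $\Omega((n/\log n)^{1/4})$.*

*Proof.* Start from the integer-weighted graph $G$ of Section 4. Let $R$ be the least power of two with $R\ge\ell$, so $R$ divides $L$ and $R=\Theta(\log L)$. Form $G'$ by keeping only the columns $0,R,2R,\dots,L$. Join every two vertices in consecutive kept columns by an edge whose weight is their distance in $G$.

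The kept vertices of $P_{b,s}$ form a path $P'_{b,s}$ in $G'$ of the same weight. Any path in $G'$ with the same endpoints and no greater weight expands to a walk in $G$ of equal weight. By Lemma 4, that walk is $P_{b,s}$. So $P'_{b,s}$ is the unique shortest path between its endpoints.

Let $\mathcal F'$ be the family of vertex sets of these paths. Its members have size between $L/R$ and $2L/R$, and
$$m=L^2,\qquad N=\Theta(L^2/R),\qquad S\ge L^3/R.$$
By Lemma 5, two paths whose slopes differ by $\delta\ge1$ share at most $1+4L/(R\delta)$ vertices. Counting as in (2),
$$
T\le L^2\cdot\frac{2L}R\Big(\frac{2L}R+2\sum_{\delta=1}^L\Big(1+\frac{4L}{R\delta}\Big)\Big)=O(L^4/R).
$$
Lemma 3 now gives $\operatorname{herdisc}(\mathcal F')^2=\Omega(L/R)=\Omega(\sqrt{N/\log N})$.

To handle edges as well, split each vertex $v$ into an edge $v^-v^+$ of weight zero. Attach the edges on the left of $v$ to $v^-$, and those on the right to $v^+$. The new graph has $2N$ vertices and is layered, hence bipartite.

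Each $P'_{b,s}$ lifts to a path that contains $v^-v^+$ for exactly the vertices $v\in P'_{b,s}$. Contracting the new edges shows that this lift is the unique shortest path between its endpoints. Restricting the lifts either to the vertices $v^-$ or to the edges $v^-v^+$ gives a copy of $\mathcal F'$.

Finally, take $L$ as large as possible subject to $2N\le n$, so that $N=\Theta(n)$. Add a pendant path and break ties as in Section 4. ∎
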